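\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title{Symmetries and conservation laws of all orders for Hamiltonian KdV equations with arbitrary non-linear dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the generalized symmetries and local conservation laws of the equations $u_t=D_x(\delta H/\delta u)$ with an arbitrary analytic density $H(u,u_x)$, non-linear in $u_x$. Any order and explicit dependence on $t,x$ are allowed. Apart from the known integrable and linearizable equations, every symmetry is a point symmetry, the symmetry algebra has dimension at most five, and there are three, four or five conservation laws. We list all equations with an additional symmetry or conservation law. In particular, the low-order lists for the generalized quasilinear KdV equation with degenerate dispersion are complete at every order.
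\end{abstract}

\section{Introduction}

In many wave models the strength of the dispersion depends on the wave itself. It is constant in the Korteweg--de Vries (KdV) equation $u_t+uu_x+u_{xxx}=0$, but it vanishes with $u$ in the compacton equations of \cite{RH,CSS}. A family with such degenerate dispersion is
\begin{equation}\label{qkdv}
u_t+\big(u(uu_x)_x+f(u)\big)_x=0 .
\end{equation}
Bruz\'on, Recio, Garrido and de la Rosa \cite{BRGR} classified its point symmetries and its conservation laws with multipliers of order at most two.

In this paper we remove the restriction on the order, and we replace \eqref{qkdv} by the whole Hamiltonian class
\begin{equation}\label{eq}
u_t=D_x\big(H_u-D_xH_{u_x}\big),\qquad H=H(u,u_x),\qquad H_{u_xu_x}\neq0 .
\end{equation}
Equation \eqref{qkdv} corresponds to $H=\frac12u^2u_x^2-\int f\,du$. The class also contains the Cooper--Shepard--Sodano equations \cite{CSS} and the equations with gradient-dependent dispersion of \cite{Ben,Chr}.

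Results at all orders are known for particular families. Vodov\'a \cite{Vod} found all symmetries and conservation laws of the non-integrable $K(m,m)$ equations, bounding their order by the formal symmetry method \cite{MSS,Olv}. Sergyeyev, Skurativskyi and Vladimirov \cite{SSV} studied the same questions for a one-parameter Hamiltonian family arising from granular chains. The integrable Cooper--Shepard--Sodano equations were found in \cite{HEER}. For a different class with two arbitrary functions of $u$, Vinnichenko \cite{Vin} recently classified the point symmetries and the multipliers of non-positive order.

The closest work on \eqref{eq} is that of Meshkov and Sokolov \cite{MS}. They listed the equations with a density $H(x,u,u_x)$ that have an infinite hierarchy of symmetries. The symmetries and conservation laws of the remaining equations are not described there. We determine them for the class \eqref{eq}.

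Section \ref{S2} shows that all symmetries of these remaining equations are point symmetries. It reaches the list of \cite{MS} through the same canonical densities. We give the computation because we need it under a weaker hypothesis: a single symmetry, which may depend on $t$. We also use the classical fact that a symmetry which does not preserve a Hamiltonian operator produces a recursion operator \cite{Dor}. Sections \ref{S3} and \ref{S4} contain the classifications, and Section \ref{S5} applies them to \eqref{qkdv} and to a question left open in \cite{Chr}.

\section{Generalized symmetries}\label{S2}

All functions are complex analytic in $t,x,u$ and finitely many $x$-derivatives of $u$, and all statements are local near a generic point. Real analytic equations are covered by complexification, which changes no dimension.

We write $p=u_x$ and $D=D_x$. The total derivative $D_t$ is taken by virtue of \eqref{eq}, and $E$ is the Euler operator. The relation $A\sim B$ means $A-B\in\operatorname{Im}D$, that is, $E(A-B)=0$. If $A$ has first order and $A\sim0$, then $A_{pp}=0$. The linearization of $A$ is $\ell_A$, and $\bv_G(A)=\ell_A(G)$. Put
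\[
w=E(H),\qquad K=Dw,\qquad \rho=(-H_{pp})^{-1/3},\qquad V=H_{uu}-DH_{up}.
\]
Then \eqref{eq} reads $u_t=K$, and
\[
\ell:=\ell_K=D\circ\cH,\qquad \cH=\ell_w=D\circ\rho^{-3}D+V=\cH^*.
\]
A \emph{symmetry} is a solution $G$ of $D_tG=\ell G$. A \emph{conserved density} is a function $T$ with $D_tT\sim0$, and conservation laws are counted modulo densities $T\sim0$. The multiplier $Y=E(T)$ satisfies the adjoint equation $D_tY=\cH DY$, so $DY$ is a symmetry. Since $pw=D(H-pH_p)$, we have
\begin{equation}\label{ids}
D_tH=D\big(\tfrac12w^2+H_pK\big),\qquad D_t\phi(u)\sim\phi'''\,p\,(H-pH_p).
\end{equation}

Two equations are \emph{equivalent} if they are related by a chain of transformations
\begin{equation}\label{equiv}
\tilde t=c_1t,\qquad \tilde x=c_2x+\chi(u)+c_3t,\qquad \tilde u=c_4u+c_5,\qquad c_1c_2c_4\ne0,
\end{equation}
and, when $H$ does not depend on $u$, invertible linear changes of $(x,u)$. These preserve the class \eqref{eq} \cite[Section 1.1]{MS}. They multiply $H\,dx$ and $\rho\,dx$ by constants, except that the boost $c_3$ adds a multiple of $u^2$ to $H$. Hence we may discard from $H$ any term $A(u)p$ and any quadratic polynomial in $u$.

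We call an equation \emph{exceptional} if it is equivalent to one with
\begin{equation}\label{exc}
H=-\frac{p^2}{2P^3}+\frac RP,\qquad H=4\sqrt{p+R},\qquad\text{or}\qquad H=\frac{k(u)}p+F(u),
\end{equation}
where $P\ne0$ and $R$ are polynomials in $u$ with $\deg P\le2$ and $\deg R\le4$. The first two families are the $x$-independent integrable equations of \cite[Theorem 1]{MS}. The third becomes linear when $x$ and $u$ are interchanged. For every exceptional equation, $\rho$ is a conserved density and $\rho^2$ is a polynomial of degree at most two in $p$.

\subsection{Formal symmetries}

A \emph{formal symmetry} is a pseudo-differential operator $S$ with $[D_t-\ell,S]=0$. Linearizing the symmetry condition gives
\begin{equation}\label{lin}
[D_t-\ell,\ell_G]=\bv_G(\ell)=\bv_G(\rho^{-3})D^3+\cdots .
\end{equation}
Let $D_y=\rho^{-1}D$, $A_y=D_yA$ and $b=\rho_y/\rho$. Then
\[
\cH\circ\rho=(D_y-b)(D_y+b)+\rho V=D_y^2+W,\qquad W=b_y-b^2+\rho V,
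\]
and therefore
\[
\cM:=\rho^{-1}(D_t-\ell)\circ\rho=D_t+\frac{D_t\rho}{\rho}-D_y^3-D_y\circ W,\qquad [D_t,D_y]=-\frac{D_t\rho}{\rho}D_y .
\]
If $G$ has order three, the terms of order five in \eqref{lin} give $G_{u_{xxx}}=s(t)\rho^{-3}$. Taking $G=DE(T)$, we see that every conserved density of order at most one satisfies
\begin{equation}\label{first}
T_{pp}=s(t)H_{pp}\quad\text{for some function } s(t).
\end{equation}

\subsection{Equations with a symmetry of order at least five}\label{S22}

Suppose that \eqref{eq} has a symmetry $G$ of order $n\ge5$, or a non-zero formal symmetry $S$ of order $n\ne0$. This hypothesis is invariant under equivalence. We show that the equation is exceptional.

Let $L=cD_y+l_0+l_1D_y^{-1}+\cdots$, $c\neq0$, be an $n$th root of $\rho^{-1}\ell_G\circ\rho$ or of $\rho^{-1}S\circ\rho$. If $[\cM,L]$ has leading term $rD_y^j$, then $[\cM,L^n]$ has leading term $nc^{n-1}rD_y^{j+n-1}$. Hence
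\begin{equation}\label{root}
[\cM,L]=rD_y^{-1}+\cdots,
\end{equation}
where $\rho r=-\frac35c^{-4}\bv_G(\rho)$ for a symmetry of order five, and $r=0$ otherwise. The coefficients of $D_y^3$ and $D_y^2$ show that $c$ and $l_0$ depend only on $t$. The coefficient of $D_y$ gives
\begin{equation}\label{coef1}
\dot c-c\,\frac{D_t\rho}{\rho}+cW_y=3(l_1)_y .
\end{equation}

\paragraph{First condition.} Multiplying \eqref{coef1} by $\rho$, we get $D_t\rho\sim(\dot c/c)\rho$, so $\rho/c$ is conserved. By \eqref{first}, $\rho_{pp}=\kappa H_{pp}=-\kappa\rho^{-3}$, where $\kappa$ is constant because $\rho$ and $H$ do not contain $t$. It follows that
\[
\rho=\kappa H+P(u)+\psi(u)p,\qquad \rho^2=Ap^2+Bp+C,\qquad B^2-4AC=4\kappa,
\]
with $A,B,C$ functions of $u$. By \eqref{ids}, $P'''p(H-pH_p)\sim(\dot c/c)\rho$. Differentiating twice in $p$ and multiplying by $\rho^5$, we obtain
\[
3P'''p\,\big(\tfrac12Bp+C\big)=-\kappa\,(\dot c/c)\,(Ap^2+Bp+C).
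\]
If $\kappa\dot c\ne0$, this forces $C=0$ and then $B=0$, contrary to $\kappa\neq0$. So both sides vanish. Then $P'''=0$, or else $B=C=0$, in which case $\kappa=0$ and $P=0$. Thus $P$ is a polynomial of degree at most two, $\rho$ is conserved, and $\dot c\rho\sim0$. There are three cases.
\begin{itemize}
\item If $\kappa=0$ and $P=0$, then $\rho=\psi p$, and $H$ belongs to the third family in \eqref{exc}.
\item If $\kappa=0$ and $P\ne0$, the shift $\tilde x=x+\int(\psi/P)\,du$ gives
\begin{equation}\label{caseA}
\rho=P,\qquad H=-\frac{p^2}{2P^3}+F(u).
\end{equation}
\item If $\kappa\neq0$, a boost gives $H\sim\rho/\kappa$. A shift $\tilde x=x+\chi(u)$ with $A-B\chi'+C\chi'^2=0$ makes $A=0$, and then $B$ is constant. After scaling,
\begin{equation}\label{caseB}
\rho=\sqrt{p+R(u)},\qquad H=4\rho .
\end{equation}
\end{itemize}

\paragraph{Second condition.} In cases \eqref{caseA} and \eqref{caseB}, write $D_t\rho=D\sigma$ and put $\cT=D_t-\sigma D_y$, $U=W-\sigma$. Then
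\[
[\cT,D_y]=0,\qquad \cM=\cT-D_y^3-D_y\circ U,\qquad D_tA\cdot\rho+AD_t\rho\sim\rho\,\cT(A).
\]
The residue of a commutator lies in $\operatorname{Im}D_y$ \cite{Adl}. Hence the residue of \eqref{root} gives $D_t(\rho l_1)\sim\rho r$, while \eqref{coef1} becomes $3(l_1)_y=cU_y+\dot c$.

If $\rho\not\sim0$, then $c$ is constant and $3l_1=cU+c_1(t)$. The density $\bv_G(\rho)$ is conserved, since $G$ is a symmetry. Therefore $cD_t(\rho U)+\dot c_1\rho$ is conserved.

If $\rho\sim0$, then $\rho=P$ is constant, $r=0$, and we may take $\sigma=0$. Now $U=PF''(u)$ and $3l_1=cU+\dot cPx+c_1(t)$, so $cD_t(\rho U)+\dot c\rho U\sim0$.

In both situations, by \eqref{first} and $\rho_{pp}=\kappa H_{pp}$,
\begin{equation}\label{second}
D_t(\rho U)\sim\Gamma(u,p)\quad\Longrightarrow\quad\Gamma_{pp}=s(t)H_{pp}.
\end{equation}

Consider \eqref{caseA}. Here $\sigma=P'w-P''(H-pH_p)$ and
\[
w=\frac{u_{xx}}{P^3}-\frac{3P'p^2}{2P^4}+F',\qquad
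V=-\frac{3P'u_{xx}}{P^4}+\Big(\frac{6P'^2}{P^5}-\frac{3P''}{2P^4}\Big)p^2+F''.
\]
Let $\Delta=P'^2-2PP''$, which is constant, and let $R=PF$. Integrating by parts,
\[
\rho U\sim-\frac{P'^2p^2}{P^3}+P^2V-P\sigma\sim3\Delta H+\phi,
\]
\[
\phi=P^2F''-PP'F'+PP''F-3\Delta F=PR''-3P'R'+6P''R .
\]
Since $\phi'''=PR^{(5)}$, formula \eqref{ids} gives $\Gamma=R^{(5)}p^3/(2P^2)$. By \eqref{second}, $R^{(5)}=0$.

Consider \eqref{caseB}. Here
\[
w=2\Big(b+\frac{R'}\rho\Big),\qquad \sigma=\tfrac18w^2+\tfrac12w_y,\qquad
\rho V=2R''+\frac{R''p-R'^2}{\rho^2}-\frac{3R'b}{\rho},
\]
which gives $U=2R''-\frac38w^2$. We have $u_y=\rho-R/\rho$. Put $v=\rho+R/\rho$. Then
\[
v_y=\tfrac12wu_y,\qquad v^2=u_y^2+4R,\qquad
\cT(u)=\tfrac12vw_y-\tfrac18w^2u_y,\qquad \cT(w)=w_{yyy}+Uw_y ,
\]
where the last identity follows from $D_tw=\cH(\rho w_y)$. Modulo $\operatorname{Im}D_y$,
\[
\cT(U)\equiv R'''\big(vw_y+\tfrac12w^2u_y\big)=R'''(vw)_y\equiv-2R^{(4)}vv_y\equiv R^{(5)}u_yv^2\equiv R^{(5)}u_y^3 .
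\]
So $\Gamma=R^{(5)}p^3/\rho^2$ and $\Gamma_{pp}=2R^{(5)}(1-R^3\rho^{-6})$. Since $H_{pp}=-\rho^{-3}$, \eqref{second} again gives $R^{(5)}=0$. In every case the equation is exceptional.

\subsection{The remaining equations}

From now on \eqref{eq} is not exceptional. A non-zero formal symmetry $S$ must then have order zero. Write $\rho^{-1}S\circ\rho=s_0+s_1D_y^{-1}+s_2D_y^{-2}+\cdots$. Its commutator with $\cM$ gives $s_0=s_0(t)$, $s_1=s_1(t)$ and $\dot s_0\rho=3Ds_2$.

The derivative of $S$ with respect to the explicit variable $x$ is a formal symmetry of negative order, so it vanishes. Hence $s_2=s_2(t,u)$. If $\dot s_0\ne0$, then $\rho=\psi(u)p$, which is exceptional. So $s_0$ is constant, and $S-s_0$ vanishes because it is a formal symmetry of negative order.

Now let $G$ be any symmetry. The map $A\mapsto DA^*D^{-1}$ reverses products and changes the signs of $\ell=D\cH$ and of $\bv_G(\ell)=D\,\bv_G(\cH)$. Applying it to \eqref{lin} and adding the result to \eqref{lin}, we find that $\ell_G+D\ell_G^*D^{-1}$ is a formal symmetry. Hence
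\begin{equation}\label{conf}
\ell_GD+D\ell_G^*=2\lambda D,\qquad \lambda=\text{const}.
\end{equation}
The leading term of \eqref{conf} excludes positive even orders, and Section \ref{S22} excludes orders $n\ge5$. So $G=G_1-\tau(t)K$, where $G_1$ has order at most two. The function $G_1$ also satisfies \eqref{conf}, so its order is at most one. For such functions the left side of \eqref{conf} is $2E(G_1)D+D(E(G_1))$. Thus $E(G_1)=\lambda$, that is, $G_1=\lambda u+DQ(t,x,u)$.

Finally, if an operator $J$ satisfies $D_t(J)=\ell J+J\ell^*$, then $JD^{-1}$ is a formal symmetry. We have proved the following.

\begin{theorem}\label{T1}
Let equation \eqref{eq} be non-exceptional.

(i) Every generalized symmetry is the characteristic $\eta-\xi u_x-\tau K$ of a point symmetry
\begin{equation}\label{point}
{\bf X}=\tau(t)\partial_t+Z,\qquad Z=\xi\partial_x+\eta\partial_u=-Q_u\partial_x+(\lambda u+Q_x)\partial_u,
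\end{equation}
where $Q=Q(t,x,u)$ and the divergence $\lambda$ of $Z$ is constant.

(ii) The only formal symmetries are constants. Every pseudo-differential operator with $D_t(J)=\ell J+J\ell^*$, in particular every local Hamiltonian operator of the equation, is a constant multiple of $D_x$.
\end{theorem}

\section{Point symmetries}\label{S3}

For a function $A(u,p)$ let
\[
\cL_ZA=\eta A_u+(D\eta-pD\xi)A_p+A\,D\xi .
\]
This is the Lie derivative of $A\,dx$, and $\cL_ZH\sim w\,(\lambda u+DQ)$. From $E(uw)=w+\cH u$ and $E(w\,DQ)=\cH DQ-Q_uK$, the characteristic $G$ of \eqref{point} satisfies
\[
D_tG-\ell G=D(Q_t-\Omega),\qquad \Omega=E(\cL_ZH-\mu H),\qquad \mu=2\lambda-\dot\tau .
\]
For this to vanish, $\cL_ZH-\mu H$ must be affine in $p$. We write that condition in terms of $\rho$, and we add a suitable function of $t$ to $Q$. The determining equations become
\begin{align}
\cL_Z\rho&=\tfrac13(2\lambda-\mu)\rho,\label{D1}\\
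Q_t&=\Omega(t,x,u).\label{D2}
\end{align}
Let $\fg$ be the symmetry algebra and $\fg_0$ the ideal of \emph{Hamiltonian} symmetries, defined by $\lambda=0$. For $\lambda=0$ we write $Z=Z_Q$, and \eqref{D1} reads
\begin{equation}\label{D1H}
Q_x\rho_u+Q_{xx}\rho_p+Q_{xu}(2p\rho_p-\rho)+Q_{uu}\,p\,(p\rho_p-\rho)=-\tfrac13\mu\rho .
\end{equation}

Let $\fh$ be the space of functions $Q(x,u)$ that satisfy \eqref{D1H} with some constant $\mu=\mu(Q)$. For $Q\in\fh$ put $\delta Q=\Omega$. If $H=H_0+F(u)$ and $\cL_{Z_Q}H_0\sim\mu H_0$, then
\begin{equation}\label{delta}
\delta Q=Q_xF''-\mu F' .
\end{equation}
Let $\fk$ be the largest $\delta$-invariant subspace of $\fh$. Differentiating \eqref{D1} and \eqref{D2} in $t$ shows that a solution with $\lambda=0$ takes its values in $\fk$. Lemma \ref{L} shows that $\fk$ is finite-dimensional, so these solutions are exactly
\begin{equation}\label{sols}
Q=e^{t\delta}Q_0,\qquad Q_0\in\fk,\qquad \dot\tau=-\mu(Q).
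\end{equation}
They form a space of dimension $\dim\fk+1$. A constant $Q$ gives the zero symmetry, so $\dim\fg_0=\dim\fk$.

The space $\fk$ contains $\cA=\langle1,u\rangle$, on which $\mu$ and $\delta$ vanish. The operator $\partial_x$ preserves $\fh$ and $\fk$, commutes with $\delta$, and satisfies $\mu(Q_x)=0$. By \eqref{delta}, boosts do not change $\fk$. We put $\fk_0=\{Q\in\fk:\mu(Q)=0\}$.

\subsection{The dimension bound}

\begin{lemma}\label{L}
We have $\dim\fk\le4$ and $\dim\fk_0\le3$. If $\rho^2$ is a polynomial of degree at most two in $p$, then $\dim\fk\le3$.
\end{lemma}

\noindent\emph{Proof.} A linear relation between the coefficients of $Q_{xx},Q_{xu},Q_{uu}$ in \eqref{D1H} has the form
\[
(a_0+2a_1p+a_2p^2)\rho_p=(a_1+a_2p)\rho ,
\]
and it makes $\rho^2$ proportional to $a_0+2a_1p+a_2p^2$. Suppose $\rho^2$ is not such a polynomial. Then \eqref{D1H}, evaluated at three values of $p$, expresses the second derivatives of $Q$ linearly in $Q_x$ and $\mu$. So $Q$ is determined by $\mu$ and by the values of $Q,Q_x,Q_u$ at one point. This gives $\dim\fh\le4$ and $\dim\fk_0\le3$.

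Now let $\rho^2=Ap^2+Bp+C$. Since the equation is not exceptional, $(B,C)\ne(0,0)$, and a shift of $x$ makes $A=0$. Then $\rho=P(u)$ or $\rho=k(u)\sqrt{p+R(u)}$. In both cases the highest power of $p$ in \eqref{D1H} gives $Q_{uu}=0$, so $Q=\varphi(x)u+\beta(x)$. It suffices to show that the functions $Q_x$, $Q\in\fk$, span a space of dimension at most one.

If $\rho=P$, then \eqref{D1H} is $Q_xP'-Q_{xu}P=-\frac13\mu P$. There are three cases.
\begin{itemize}
\item $P$ is not affine. For $\mu=0$ the affine function $Q_x$ of $u$ is proportional to $P$, so it vanishes. Hence $\dim\fh\le3$.
\item $P=1$ and $H=-\frac12p^2+F$. Then $\mu=3\varphi'$ and $\delta Q=\beta'''+Q_xF''-\mu F'$. This must be affine in $u$, and its third $u$-derivative is $Q_xF^{(5)}$. As $F^{(5)}\neq0$, we get $Q_x=0$.
\item $P=u$ and $H=-p^2/(2u^3)+F$. Then $\mu=\beta'=0$ and $\delta Q=\varphi'''u^{-2}+\varphi'uF''$. This must have the form $\varphi_1(x)u+\text{const}$. If $\varphi'\ne0$, it follows that $uF''=k_0u^{-2}+k_1+k_2u$ and that $k_1\varphi'$ is constant. The case $k_1=0$ is exceptional, so $\varphi'$ is constant.
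\end{itemize}

If $\rho=k\sqrt{p+R}$, then \eqref{D1H} splits into
\[
Q_xk'=-\tfrac13\mu k,\qquad Q_xR'+Q_{xx}-2RQ_{xu}=0 .
\]
For $k'\ne0$ the first equation proves the claim. For $k'=0$ we have $\mu=0$ and may take $H=4\rho+F$. Two $u$-derivatives of the second equation give $Q_xR'''=0$. So if some $Q_x\neq0$, then $R$ is quadratic, and $F'''\ne0$ because the equation is not exceptional.

By \eqref{delta}, the functions $Q_x$, $\delta Q=Q_xF''$ and $\delta^2Q=Q_{xx}F''^2$ are affine in $u$. The first two give $F''=L_1/L_2$ and $Q_x=c(x)L_2$, with linearly independent $L_1,L_2\in\cA$. The third gives $c'=0$. Thus $Q_x\in\langle L_2\rangle$. \hfill$\square$

\subsection{One additional Hamiltonian symmetry}\label{S32}

Call $Z$ \emph{triangular} if
\[
Z=(\alpha x+\chi(u))\partial_x+(\beta u+\gamma)\partial_u .
\]
If such a field satisfies \eqref{D1}, then $\cL_ZH-\mu H=A(u)p+B(u)$ and $\Omega=B'(u)$. We first integrate the determining equations in three situations. The family numbers refer to Theorem \ref{T2}.

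\medskip
\noindent(a) \emph{$Z$ is triangular, $(\alpha,\beta,\gamma)\neq0$ and $\Omega\in\cA$.} Then $B$ is a quadratic polynomial. A shift $x\to x+\chi_1(u)$ with $\eta\chi_1'-\alpha\chi_1+\chi=0$ removes $\chi$. After translating $u$ and rescaling $Z$, we have one of the following fields and equations, where $m=\mu-\alpha$ and $s=1-\mu$:
\[
\begin{array}{ll}
Z=\alpha x\partial_x+u\partial_u:&uH_u+(1-\alpha)pH_p-mH=Ap+B,\\[2pt]
Z=\alpha x\partial_x+\partial_u:&H_u-\alpha pH_p-mH=Ap+B,\\[2pt]
Z=x\partial_x:&sH-pH_p=Ap+B .
\end{array}
\]
We solve these by characteristics and discard the terms $A_1(u)p$ and the quadratic polynomials in $u$. The first equation gives family 1, the second gives family 2, and the third gives family 3 for $s\ne0$ and family 4 for $s=0$. The dependence of the generators on $t$ follows from \eqref{D2} and $\dot\tau=2\lambda-\mu$.

\medskip
\noindent(b) \emph{$Q=q(u)\in\fh$ with $q''\ne0$.} Here \eqref{D1H} is a first-order linear equation for $\rho$ in the variable $p$. If $\mu=0$, it gives the exceptional case $\rho=\psi(u)p$. Hence $\mu\ne0$, and
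\begin{equation}\label{H0}
H\sim H_0+F(u),\qquad H_0=k(u)\,p\exp\Big(-\frac{\mu}{q''p}\Big),\qquad \cL_{Z_q}H_0=\mu H_0,\qquad \delta q=-\mu F' .
\end{equation}
Normalize $\mu=1$ and put $q=g'$. If $\delta q\in\omega q+\cA$, then $F=-\omega g$ up to a quadratic polynomial. This is family 5.

\medskip
\noindent(c) \emph{$Q=e^x\in\fh$.} Then $\mu(Q)=\mu(Q_x)=0$, and \eqref{D1H} gives $\rho_u+\rho_p=0$. So $H\sim h(p-u)+F(u)$ and $\delta Q=e^xF''$. If $\delta Q\in\omega Q+\cA$, then $F''$ is constant. This is family 6.

\medskip
Suppose now that $\dim\fk\ge3$, and let $Q$ be a common eigenvector of $\partial_x$ and $\delta$ in $\fk/\cA$. If its eigenvalue for $\partial_x$ is $\varkappa\ne0$, then $Q=e^{\varkappa x}q(u)$ modulo $\cA$. A transformation \eqref{equiv} makes $Q=e^x$, and (c) applies.

If $\varkappa=0$, then $Q=(\beta u+\gamma)x+q(u)$. For $\beta=\gamma=0$, (b) applies. Otherwise $Z_Q$ is triangular and $\delta Q$ does not contain $x$. Its eigenvalue for $\delta$ is therefore zero, so $\delta Q\in\cA$, and (a) applies with $\lambda=0$.

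\subsection{Two additional Hamiltonian symmetries}\label{S33}

Let $\fz$ be the space of the fields $Z|_{t=0}$ of all symmetries \eqref{point}, and let $\fa=\{Z_Q:Q\in\fk_0\}$. Differentiating \eqref{D1} and \eqref{D2} in $t$ shows that $\Omega\in\fk$ for every $Z\in\fz$. Moreover
\begin{equation}\label{comm}
[\fz,\fz]\subset\fa .
\end{equation}
Indeed, after subtracting multiples of $\partial_t$ we may assume that two given symmetries have $\tau(0)=0$. The field of their commutator at $t=0$ is then the commutator of their fields. It is divergence-free and preserves $\rho\,dx$.

Suppose that $\fk_0=\cA\oplus\langle Q_1\rangle$. Then $Q_1$ is an eigenvector of $\partial_x$ modulo $\cA$, and by (b) it is not a function of $u$ alone. The normalizations of Section \ref{S32} make $Q_1$ equal to $x$, $e^x$ or $xu$.

For $Q_1=x$, the algebra $\fa$ consists of the translations, so every $Z\in\fz$ is affine by \eqref{comm}. In the other two cases $\fa$ is the non-abelian two-dimensional algebra, all of whose derivations are inner. Modulo $\fa$, every $Z\in\fz$ then commutes with $\fa$. Computing the centralizers gives
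\begin{equation}\label{cent}
Z\in\langle\partial_u,\ \partial_x+u\partial_u\rangle\quad(Q_1=e^x),\qquad\quad
Z\in\langle u^{-1}\partial_x,\ u\partial_u\rangle\quad(Q_1=xu).
\end{equation}

Let $\dim\fk=4$. By Lemma \ref{L}, $\rho^2$ is not quadratic in $p$, and $\fk=\langle1,u,Q_1,Q_2\rangle$ with $\mu=\mu(Q_2)\neq0$.

\medskip
\noindent\emph{Case $Q_1=e^x$.} By \eqref{cent} we may take $Q_2=x$. Then $\rho$ is an exponential function of $p-u$, and after scaling $H\sim e^{p-u}+F$. The condition $\delta e^x=e^xF''\in\fk$ makes $F''$ constant. Hence $H$ is equivalent to $e^{p-u}$.

\medskip
\noindent\emph{Case $Q_1=xu$.} By \eqref{cent} we may take $Q_2=\ln u$. In \eqref{H0} we have $H_0=kp\,e^{\mu u^2/p}$, and \eqref{D1} for $Q_1$ gives $uk'+k=0$. The condition $F'\in\fk$ gives $F=cu\ln u$ up to a quadratic polynomial. After scaling, $H=(p/u)e^{u^2/p}+cu\ln u$.

\medskip
\noindent\emph{Case $Q_1=x$.} Here $H\sim h(p)+F(u)$ and $Q_2=\frac12(a_0x^2+2a_1xu+a_2u^2)$. Equations \eqref{D1} and \eqref{delta} give
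\begin{gather}
\Theta h'''+\tfrac32\Theta'h''=\mu h'',\qquad \Theta=a_0+2a_1p+a_2p^2,\label{hode}\\
\delta x=F'',\qquad \delta Q_2=(a_0x+a_1u)F''-\mu F' .\notag
\end{gather}
If $F'''=0$, we discard $F$. A linear change of $(x,u)$ makes $Q_2=xu$ or $Q_2=\frac12x^2$. After scaling, \eqref{hode} gives $h''=p^{s-2}$ with $\mu=2s-1$, or $h''=e^p$. The values $s=-1,\frac12,2$ are those for which $\rho^2$ is quadratic.

If $F'''\ne0$, then $a_0=0$. Otherwise $\delta Q_2$, which has no $x^2$ term, would have to be affine. If $a_1\ne0$, a linear shift of $x$ makes $Q_2=xu$. Then $F''\in\fk$ gives $F=cu^3$, and $\delta Q_2=3c(2-\mu)u^2\in\fk$ gives $\mu=2$. So $H$ is equivalent to $p^{3/2}+u^3$. If $a_1=0$, then $Q_2=\frac12u^2$, and $F'\in\fk$ makes $F$ cubic. By \eqref{H0}, $H$ is equivalent to $pe^{-1/p}+u^3$.

\medskip
Conversely, in each of these cases the formulas for $\delta$ show that $\langle1,u,Q_1,Q_2\rangle$ is $\delta$-invariant. The equation is not exceptional, because $\rho^2$ is not quadratic in $p$.

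\subsection{Non-Hamiltonian symmetries}

Let $Z\in\fz$ have $\lambda\neq0$. We first show that $Z$ may be taken triangular. If $\fk_0=\cA$, this follows from $[\partial_x,Z]\in\fa=\langle\partial_x\rangle$. If $Q_1=e^x$ or $Q_1=xu$, it follows from \eqref{cent}.

Let $Q_1=x$, so that $H\sim h(p)+F(u)$ and $Z$ is affine, and suppose $\eta_x\neq0$. We have $\Omega=\eta F''+(\lambda-\mu)F'$. Since $\Omega_x=\eta_xF''\in\fk_0$, the function $F''$ is affine. Assume $F'''\neq0$. Then $\Omega$ is quadratic, with $\Omega_{xx}=0$ and $\Omega_{xu}\ne0$. The linear part of $Z_\Omega$ has distinct eigenvalues and has $\partial_x$ as an eigenvector. By \eqref{comm} it commutes with the linear part of $Z$, which forces $\eta_x=0$, a contradiction. So $F'''=0$, we may take $H=h(p)$, and a linear change of $(x,u)$ makes $Z$ triangular.

For a triangular $Z$, the function $\Omega\in\fk$ depends only on $u$. Suppose that $\Omega\notin\cA$, and let $q$ be the multiple of $\Omega$ with $\mu(q)=1$. By (b), the functions of $u$ in $\fk$ form the space $\langle1,u,q\rangle$. Thus $\delta q\in\omega q+\cA$, and $H$ belongs to family 5.

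If $\omega=0$, then $\cL_ZH-\mu H$ is $\exp(-1/(q''p))$ times a Laurent polynomial in $p$. It can be affine in $p$ only if it vanishes, contrary to $\Omega\notin\cA$. So $\omega\ne0$, and subtracting a multiple of $Z_q$ from $Z$ gives $\Omega\in\cA$. Hence (a) applies in every case, and the classification is complete.

\begin{theorem}\label{T2}
Let equation \eqref{eq} be non-exceptional. Its algebra $\fg$ of generalized symmetries contains $\partial_t$ and $\partial_x$, and
\[
2\le\dim\fg_0\le4,\qquad \dim\fg\le\dim\fg_0+1\le5 .
\]
Consider the following families, in which $h,k,g,F$ are arbitrary functions.
\begin{enumerate}
\item $H=u^m\big(h(u^{\alpha-1}u_x)+c\ln u\big)$, with $c=0$ unless $m\in\{0,1,2\}$:
\[
{\bf X}=(2+\alpha-m)t\partial_t+\big(\alpha x-cm(m-1)t\big)\partial_x+u\partial_u,\qquad\lambda=1+\alpha .
\]
\item $H=e^{mu}h(e^{\alpha u}u_x)+cu^3$, with $c=0$ unless $m=0$:
\[
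{\bf X}=(\alpha-m)t\partial_t+(\alpha x-6ct)\partial_x+\partial_u,\qquad\lambda=\alpha .
\]
\item $H=k(u)u_x^s$ with $s\neq0,1$, or $H=k(u)u_x\ln u_x$ with $s=1$:
\[
{\bf X}=(1+s)t\partial_t+x\partial_x,\qquad\lambda=1 .
\]
\item $H=k(u)\ln u_x+F(u)$, with $k'''=0$:
\[
{\bf X}=t\partial_t+(x+k''t)\partial_x,\qquad\lambda=1 .
\]
\item $H=k(u)u_x\exp\big(-1/(g'''(u)u_x)\big)-\omega g(u)$:
\[
{\bf X}=\theta(t)\partial_t+e^{\omega t}g''(u)\partial_x,\qquad\dot\theta=e^{\omega t},\qquad\lambda=0 .
\]
\item $H=h(u_x-u)$:
\[
{\bf X}=e^x\partial_u,\qquad\lambda=0 .
\]
\end{enumerate}
(i) $\fg\ne\fg_0$ if and only if the equation is equivalent to one of these with $\lambda\ne0$.

\noindent(ii) $\dim\fg_0\ge3$ if and only if it is equivalent to one of these with $\lambda=0$.

\noindent(iii) $\dim\fg_0=4$ if and only if $H$ is equivalent to one of
\begin{equation}\label{max}
\begin{gathered}
u_x^s\ \ (s\ne-1,0,\tfrac12,1,2),\qquad \ln u_x,\qquad u_x\ln u_x,\qquad e^{u_x},\qquad e^{u_x-u},\\
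u_x^{3/2}+u^3,\qquad u_xe^{-1/u_x}+u^3,\qquad \frac{u_x}{u}\,e^{u^2/u_x}+cu\ln u .
\end{gathered}
\end{equation}
\end{theorem}

The bound $\dim\fg=5$ is attained, for instance by $H=u_x^3$. The generators in families 1--4 combine scalings, translations of $u$ and boosts. Family 5 combines an amplitude-dependent displacement with a change of time, and family 6 adds a multiple of $e^x$ to the solution.

\section{Conservation laws}\label{S4}

Let $Y$ be any solution of the adjoint equation $D_tY=\cH DY$, of any order. Then $DY$ is a symmetry, and it has $\lambda=0$ because $u\not\sim0$. By Theorem \ref{T1}, $Y=Q(t,x,u)-\tau(t)w$. The computation at the start of Section \ref{S3} shows that the adjoint equation for this $Y$ is exactly \eqref{D1}--\eqref{D2}.

Now $Y=E(T)$ for $T=\int Q\,du-\tau H$, and $E(D_tT)=D_tY-\cH DY=0$. So every such $Y$ is a multiplier, and the conservation laws correspond one-to-one to the solutions \eqref{sols}. Explicitly, $D_tT+D_x\Phi=0$ with
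\begin{equation}\label{flux}
T=\int Q\,du-\tau H,\qquad
\Phi=\tau\big(\tfrac12w^2+H_pK\big)-Qw+Q_uH-H_pDQ+B .
\end{equation}
Here $B(t,x,u)$ is defined by $DB=\cL_{Z_Q}H+\dot\tau H-\int Q_t\,du$. The number of conservation laws is $\dim\fg_0+1$, so Theorem \ref{T2} gives the following.

\begin{theorem}\label{T3}
Let equation \eqref{eq} be non-exceptional. Every adjoint symmetry is a multiplier, and every local conservation law is equivalent to one of the form \eqref{flux}. The space of conservation laws of all orders has dimension three, four or five, and it contains the laws with densities
\[
T_1=u,\qquad T_2=\tfrac12u^2,\qquad T_3=H .
\]
(i) There is a fourth law if and only if the equation is equivalent to one of the following, with the restrictions on $c$ and the function $\theta$ of Theorem \ref{T2}:
\[
\begin{array}{l|l}
H&T_4\\\hline
u^m\big(h(u_x/u^2)+c\ln u\big)&\frac12xu^2+t\big((m-1)H+cu^m\big)\\[3pt]
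e^{mu}h(u_x)+cu^3&xu+t(mH+3cu^2)\\[3pt]
k(u)u_x\exp\big(-1/(g'''u_x)\big)-\omega g(u)&\theta(t)H+e^{\omega t}g(u)\\[3pt]
h(u_x-u)&e^xu
\end{array}
\]
(ii) There are five laws if and only if $H$ is equivalent to one of \eqref{max}. The additional densities are:
\[
\begin{array}{l|l|l}
H&T_4&T_5\\\hline
u_x^s;\ \ \ln u_x\ (s=0);\ \ u_x\ln u_x\ (s=1)&xu&\frac12xu^2+(2s-1)tH\\[3pt]
e^{u_x}&xu&\frac12x^2u+tH\\[3pt]
e^{u_x-u}&xu-tH&e^xu\\[3pt]
u_x^{3/2}+u^3&xu+3tu^2&\frac12xu^2+2tH\\[3pt]
u_xe^{-1/u_x}+u^3&xu+3tu^2&e^{-6t}u_xe^{-1/u_x}\\[3pt]
(u_x/u)e^{u^2/u_x}+cu\ln u&\frac12xu^2+ctu&H\int e^{-ct}dt+e^{-ct}u\ln u
\end{array}
\]
\end{theorem}

The densities $T_1,T_2,T_3$ describe mass, momentum and energy. When the boundary fluxes vanish, the first two rows of (i) say that the moments $\int xu^2dx$ and $\int xu\,dx$ are affine in time. In the third row, $\int(H+\omega g)\,dx$ is proportional to $e^{-\omega t}$. The last row is an exponentially weighted mass.

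\section{Quasilinear KdV equations}\label{S5}

For equation \eqref{qkdv}, $\rho$ is proportional to $u^{-2/3}$. By \eqref{ids} it is not conserved, so \eqref{qkdv} is non-exceptional for every $f$. The proof of Lemma \ref{L} gives $\dim\fh\le3$, so $\fh=\langle1,u,xu\rangle$. We have $\mu(xu)=5$, and \eqref{delta} gives $\delta(xu)=5f-uf'$. This lies in $\fh$ exactly when $f=f_0u^5+f_1u+f_2$.

Next consider the equations
\begin{equation}\label{chr}
u_t+u^nu_x+\big[(u_x)^m\big]_{xx}=0,\qquad H=\frac{u_x^{m+1}}{m+1}-\frac{u^{n+2}}{(n+1)(n+2)},
\end{equation}
with integers $n\ge1$ and $m\ge2$. Whether they can have infinitely many conservation laws was left open in \cite{Chr}. Here $\rho^2$ is proportional to $p^{-2(m-1)/3}$, so the equation is non-exceptional and $\dim\fh\le4$. Hence $\fh=\langle1,u,x,xu\rangle$, with $\mu(x)=0$ and $\mu(xu)=2m+1$. By \eqref{delta},
\[
\delta(\gamma x+\beta xu)=-\gamma u^n-\beta\,\frac{n-2m}{n+1}\,u^{n+1}.
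\]
This lies in $\fh$ only if it is affine, and we obtain the following.

\begin{theorem}\label{T4}
(i) For every analytic $f$, all generalized symmetries of \eqref{qkdv} are point symmetries. Its local conservation laws of all orders are spanned by mass, momentum and energy, unless $f=f_0u^5+f_1u+f_2$. In that case there is exactly one more, with density
\[
\tfrac12(x-f_1t)u^2+5t\big(\tfrac12u^2u_x^2-\tfrac16f_0u^6\big).
\]
(ii) Equation \eqref{chr} has only point symmetries. It has exactly four local conservation laws if $n=1$ or $n=2m$, and exactly three otherwise.
\end{theorem}

The density in (i) is a multiple of the one found in \cite{BRGR}. The restriction $f_0f_1\ne0$ stated there is not needed.

\section{Conclusions}

For the equations $u_t=D_x(\delta H/\delta u)$ with an arbitrary density $H(u,u_x)$, we have determined the symmetries and conservation laws of every order outside the integrable and linearizable families \eqref{exc}. All symmetries are point symmetries that multiply area in the $(x,u)$-plane by a constant, and the Hamiltonian operator is unique up to a factor. There are at most five independent symmetries and at most five conservation laws. Both bounds are attained, and all cases with additional ones have been listed.

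The results are local and assume analyticity. The normal forms are given over the complex numbers, and we have not separated their real forms. Nonlocal symmetries and nonlocal conservation laws have not been considered.

\end{document}
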